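\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\erfc}{erfc}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}\par\nopagebreak\smallskip\noindent}

\begin{document}

\title[Uniform asymptotics of the Riemann zeta function]{Uniform Asymptotics to all Orders of the Riemann Zeta Function for Sums of Arbitrary Lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We expand to all orders the error in the approximate functional equation for $\zeta(s)$, $s=\sigma+it$, whose two sums have lengths $x$ and $y$ with $2\pi xy=t$. A single formula holds for all $x,y>0$ and all orders of truncation $N$. Its remainder is bounded in terms of an explicit function of $N$ and $t$ which, up to a constant factor, is best possible for every $N$. We also compute, uniformly in $x/y$, the late terms of the expansion and the leading part of the remainder for $N$ near $2\pi t$. The expansion diverges for every pair $(x,y)$. The relative size of the remainder near $N=2\pi t$ is $e^{-\pi t}$ in the worst case, but for fixed $y$ it is exponentially smaller unless $3y$ is an integer. The expansion and its bound extend to the Lerch zeta function.
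\end{abstract}

\maketitle

\section{Introduction}

According to the approximate functional equation of Hardy and Littlewood \cite{HL}, if $s=\sigma+it$ lies in a vertical strip and $x,y\ge1$, then
\begin{equation}\label{afe}
\zeta(s)=\sum_{n\le x}n^{-s}+\chi(s)\sum_{n\le y}n^{s-1}+O\big(x^{-\sigma}+t^{\frac12-\sigma}y^{\sigma-1}\big),\qquad 2\pi xy=t .
\end{equation}
For $x=y$, the error was expanded to all orders by Riemann and Siegel \cite{S}. Unequal lengths were treated by Fokas and Lenells \cite{FL}, for $0\le\sigma\le1$, with different formulae in different ranges of $\eta=2\pi y$. Their theorem 4.1 requires that $\epsilon<\eta<\sqrt t$ and that $\eta$ stay away from $2\pi\Z$. Their theorem 4.4 covers $\epsilon\sqrt t<\eta<t$. It uses the derivatives of order less than $N$ of the Mordell integral
$$\Phi(\tau,u)=\int_{0\nwarrow1}\frac{e^{\pi i\tau X^2+2\pi iuX}}{e^{\pi iX}-e^{-\pi iX}}\,dX,\qquad \tau<0,$$
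and has the error term $O(x^{-\sigma}(3N/t)^{N/6})$, provided that $N/t$ is small in terms of $\epsilon$. In this paper the restrictions on $\eta$ and $N$ are removed, and the exact order of the uniform error is found.

\subsection{The asymptotics of $\zeta(s)$ for arbitrary $x$ and $y$}
Let $e(u)=e^{2\pi iu}$ and
\begin{gather*}
\chi_\pm(s)=(2\pi)^{s-1}\Gamma(1-s)e^{\pm\frac{i\pi}2(1-s)},\qquad \chi=\chi_++\chi_-,\\
\kappa=\sqrt{\frac{2\pi x}{y}}=\frac{\sqrt t}{y},\qquad a=x-[x],\qquad b=y-[y].
\end{gather*}
Define polynomials $P_k$, of degree $3k$, by
\begin{equation}\label{Pk}
\sum_{k=0}^\infty P_k(U)h^k=(1+hU)^{\sigma-1}\exp\Big\{\frac i{h^2}\Big(\ln(1+hU)-hU+\frac{h^2U^2}2\Big)\Big\},
\end{equation}
so that $P_0=1$ and $P_1=(\sigma-1)U+iU^3/3$. Put
\begin{equation}\label{Ck}
C_k=\int_LP_k(\kappa u)e^{-i\kappa^2u^2/2}g(u)\,du,\qquad g(u)=\frac{e(au)}{e(u+b)-1},
\end{equation}
where $L$ is a line with direction $e^{-i\pi/4}$ which crosses the real axis between $-b$ and $1-b$. With $\tau=x/y$, this means that
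$$C_0=-e^{-i\pi\tau b^2}e(-ab)\,\Phi\big(-\tau,a+\tau b-\tfrac12\big),\qquad C_k=P_k\Big(\frac{\kappa}{2\pi i}\frac{\partial}{\partial a}\Big)C_0 .$$
The remainder $R_N$ is defined by
\begin{equation}\label{RN}
\zeta(s)=\sum_{n\le x}n^{-s}+\chi(s)\sum_{n\le y}n^{s-1}+\chi_+(s)y^{s-1}e(-[x]y)\sum_{k=0}^{N-1}\frac{C_k}{t^{k/2}}+R_N .
\end{equation}
We measure it by the two quantities
\begin{equation}\label{EB}
E=|\chi_+(s)|\,y^{\sigma-1}\Big(1+\frac1\kappa\Big),\qquad
B=\frac{\Gamma\big(\frac{N+1}2\big)(\pi t)^{-N/2}}{1+\sqrt N\,\big|1-\sqrt{N/(2\pi t)}\big|}.
\end{equation}
For bounded $\sigma$, Stirling's formula gives $E\asymp x^{-\sigma}+t^{\frac12-\sigma}y^{\sigma-1}$, which is the error in \eqref{afe}. The main result, theorem \ref{main}, states that
\begin{equation}\label{intromain}
R_N=O(EB),\qquad 0<y<\infty,\quad N\ge1,\quad t\ge1,\quad \sigma=O(\sqrt N).
\end{equation}
It also states that, for fixed $\sigma$, this order is attained by some pair $(x,y)$ for \emph{every} $N$ and every large $t$.

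\subsection{The late terms and the remainder near $N=2\pi t$}
Theorem \ref{late} expresses $C_k$, for large $k$ and any ratio $x/y$, in terms of a theta series. For $N=2\pi t+O(1)$ we have $B\asymp e^{-\pi t}$, and theorem \ref{stokes} gives the leading part of $R_N$ as a sum of error functions. When the lengths are very unequal, the size of $R_N$ depends on the arithmetic of $y$. For example, if $y$ and $\sigma$ are fixed and $N=[2\pi t]$, then, as $t\to\infty$ (see corollary \ref{three}),
\begin{equation}\label{tri}
\frac{|R_N|}{Ee^{-\pi t}}\ \begin{cases}\asymp1,&y\in\Z,\\ \asymp t^{-1/2},&3y\in\Z,\ y\notin\Z,\\ =O(e^{-ct})\text{ with }c=c(y)>0,&3y\notin\Z.\end{cases}
\end{equation}
Section \ref{cons} contains the corresponding expansions for the Lerch zeta function and for sums $\sum n^{-s}$ over arbitrary intervals.

\begin{remark}
1. The series in \eqref{RN} is that of \cite[theorem 4.4]{FL}, regrouped in powers of $t^{-1/2}$. Its first $N$ terms involve derivatives of $\Phi$ of order less than $3N$. With these derivatives the bound of \cite{FL} contains the factor $(9N/t)^{N/2}$, whereas $B=O((N/(2\pi et))^{N/2})$.

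2. The closest earlier result is due to O'Sullivan \cite{O}, who obtained expansions in powers of $t^{-1/2}$ for unequal lengths in any vertical strip. There $N$ is fixed, and the formulae give asymptotics when $\sqrt{x/y}$ and $\sqrt{y/x}$ are of smaller order than $t^{1/6}$. For explicit forms of \eqref{afe} itself, see \cite{DKQ}.

3. For $x=y$, explicit bounds were given by Gabcke \cite{G} and by Arias de Reyna \cite{A}. On the critical line the latter bounds the $k$th term by a multiple of $\Gamma(k/2)(2t/\pi)^{-k/2}$. For $x=y$ and $\sigma=1/2$, Berry \cite{B95} found by formal arguments the constant $\pi$ which appears in $B$, the truncation point $2\pi t$, and a theta series for the late terms. The appearance of error functions at such a truncation point is a general principle also due to Berry \cite{B89}. Our concern is the dependence on the lengths, and the proofs use no symmetry between the two sums.

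4. We do not compute the implied constants. Also, the small parameter in \eqref{RN} is always $t^{-1/2}$. If $\eta$ is much larger than $t$, the expansion in $1/\eta$ of \cite[theorem 3.1]{FL} remains more accurate.
\end{remark}

\noindent{\bf Conventions:} We always assume that $t\ge1$, and we write $h=t^{-1/2}$. The letters $c,C$ denote positive constants which may change from line to line. Unless otherwise stated, all constants depend only on the bound assumed for $\sigma$ or for $\sigma/\sqrt N$. The distance from $y$ to $\Z$ is denoted by $\|y\|$.

\section{An Exact Representation for $\zeta(s)$}

Let $\sigma\in\R$, $\kappa>0$, $0\le a\le1$ and $0\le b<1$ be arbitrary, and let $y=\sqrt t/\kappa$. We write
$$z=1+w=e^\xi,\qquad p=e^\xi-1-\xi,\qquad f(z)=z^{\sigma-1}e^{-itp}=z^{s-1}e^{-itw}.$$
The function $g$ has simple poles at $u_j=j-b$, $j\in\Z$, with residues $e(au_j)/(2\pi i)$, and
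\begin{equation}\label{gbound}
|g(u)|\le C\big(1+\operatorname{dist}(u,\Z-b)^{-1}\big).
\end{equation}
Put $U_j=\kappa u_j$. The poles of $g(yw)$ are then the points $z_j=1+hU_j$. Define
\begin{equation}\label{J}
J=y\int_{\mathcal C}f(z)g(yw)\,dz,\qquad \rho_N=J-\sum_{k=0}^{N-1}C_kh^k .
\end{equation}
Here $\mathcal C$ comes from infinity with $\arg z=3\pi/2$, passes clockwise around $[-1,1]$ so as to enclose exactly those $z_j$ which lie in this interval, and returns to infinity with $\arg z=-\pi/2$.

It costs nothing to work with the Lerch function
$$\zeta(s;\alpha,\beta)=\sum_{n\ge0}\frac{e(n\beta)}{(n+\alpha)^s},\qquad 0<\alpha\le1,\quad0\le\beta<1 .$$

\begin{theorem}[An exact representation]\label{exact}
Let $x,y>0$, $2\pi xy=t$, $m=[x-\alpha]$, $a=x-\alpha-m$ and $b=y-\beta-[y-\beta]$. Then
\begin{align}\nonumber
\zeta(s;\alpha,\beta)={}&\sum_{n=0}^m\frac{e(n\beta)}{(n+\alpha)^s}+\sum_{\substack{\nu\in\beta+\Z\\0<|\nu|\le y}}\chi_{\sgn\nu}(s)\,e(-\alpha\nu)|\nu|^{s-1}\\ \label{lerch}
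&+\chi_+(s)y^{s-1}e\big(m\beta-(m+\alpha)y\big)J .
\end{align}
In particular, for $\alpha=1$ and $\beta=0$,
\begin{equation}\label{Rrho}
R_N=\chi_+(s)y^{s-1}e(-[x]y)\,\rho_N .
\end{equation}
\end{theorem}

\begin{proof}
As in \cite[\S2.4, \S4.15]{T}, the terms with $n>m$ have the analytic continuation
$$e(m\beta)\frac{e^{-i\pi s}\Gamma(1-s)}{2\pi i}\int\frac{Z^{s-1}e^{-(m+\alpha)Z}}{e(-\beta)e^Z-1}\,dZ,$$
where the contour surrounds the positive axis counterclockwise and $0\le\arg Z\le2\pi$. Substitute $Z=2\pi iyz$ and reverse the orientation. This gives the last term of \eqref{lerch}, but with a contour which encloses no pole $z_j\ne0$. Enlarging the contour to $\mathcal C$, we add $e(au_j)f(z_j)$ to $J$ for each $j$ with $0<|z_j|\le1$. The number $\nu=yz_j$ lies in $\beta+\Z$, and
\begin{equation}\label{res}
y^{s-1}e\big(m\beta-(m+\alpha)y\big)e(au_j)f(z_j)=e(-\alpha\nu)\nu^{s-1}.
\end{equation}
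If $\nu<0$, then $\arg\nu=\pi$, so that $\chi_+\nu^{s-1}=\chi_-|\nu|^{s-1}$.
\end{proof}

\section{A Representation for the Remainder}

In this section $\rho_N$ is written as a sum of contributions from the individual poles, plus an exponentially smaller term. We use the substitution $p=-iv^2$, which is familiar from the theory of the incomplete Gamma function \cite{Te}. The key point is to apply Cauchy's formula on one particular circle in the $v$-plane. Let
$$r=(\pi^2+4)^{1/4},\qquad D=\{|v|\le r\},\qquad\theta_*=\tfrac12\arctan\tfrac2\pi .$$
Note that $7/2<r^2<2\pi$ and $r^2\cos2\theta_*=\pi$. Let $z^\circ\in(-1,0)$ be the negative root of $z-1=\ln|z|$.

\begin{lemma}[The change of variables]\label{geom}
The equation $p=-iv^2$, with $w\sim\sqrt2e^{-i\pi/4}v$ as $v\to0$, defines $\xi$ as a univalent function in $|v|^2<2\pi$, with $|\im\xi|<2\pi$. It takes the value $i\pi$ at a point $v_*\in\partial D$. Put $\mu=w/v$, with $\arg\mu(0)=-\pi/4$.
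\begin{enumerate}
\item[(i)] In $D$ we have $-\frac\pi2-\theta_*\le\arg\mu\le\theta_*$. The set $\gamma=\{v\in\partial D:\arg\mu\ge0\}$ is an arc with $v_*$ in its interior, and the derivative of $\arg\mu$ along $\partial D$ is nonzero at its endpoints. The set $\Lambda=\{v\in D:\arg\mu=0\}$ is a simple arc joining these endpoints, on which $\mu'\neq0$. The region $\Omega$ bounded by $\Lambda\cup\gamma$ is the part of the open disk where $\arg\mu>0$.
\item[(ii)] In $\overline\Omega$, the function $w$ is real precisely at the points with $\im\xi=\pi$ and $-1\le z\le z^\circ$. Those with $-1<z<z^\circ$ lie in $\Omega$. If $\gamma$ is oriented counterclockwise, then $w(\gamma)$ meets $\R$ only at $w(v_*)=-2$, where it has the direction $\pi-2i$.
\item[(iii)] The function $F=|w|^2\re\mu^{-2}=|v|^2\cos(2\arg\mu)$ satisfies $F\ge\pi+c|v-v_*|^2$ on $\gamma$, and $F=\pi+O(|v-v_*|^2)$ near $v_*$.
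\item[(iv)] We have $\pi<\arg z<2\pi$ for $-r\le v<-\sqrt\pi$, $\,0<\arg z<\pi$ for $-\sqrt\pi<v<0$, and $-\pi<\arg z<0$ for $0<v\le r$. Moreover, $z(-\sqrt\pi)=z^\circ$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the strip $|\im\xi|<2\pi$. On its boundary $|p|\ge2\pi$, and $|p|\to\infty$ as $\re\xi\to\pm\infty$. Hence $p$ maps the component of $\{|p|<2\pi\}$ containing $0$ properly onto a disk. The only critical point in the strip is the double zero $\xi=0$, so $v=\sqrt{ip}$ maps this component conformally onto $|v|^2<2\pi$. Since $\frac d{d\theta}|p(i\theta)|^2=2\theta(1-\cos\theta)$ and $|p(i\pi)|=r^2$, the component contains the segment $(-2\pi i,2\pi i)$, and the only points of $\partial D$ with $\re\xi=0$ are $\xi=\pm i\pi$.

We have $v\,d\xi/dv=2p/w$. The partial fraction expansion of $\coth$ then gives
$$\frac{v\mu'}\mu=q(\xi):=\frac{\sinh\xi-\xi}{\cosh\xi-1}=\frac d{d\xi}\Big(\xi\coth\frac\xi2\Big)=\sum_{n\ge1}\frac4{\pi n}\frac{\xi_n}{(1+\xi_n^2)^2},$$
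where $\xi_n=\xi/(2\pi n)$. Now
$$\re\frac{(1+\xi_n^2)^2}{\xi_n}=\big(|\xi_n|^{-2}+|\xi_n|^2+2-4(\im\xi_n)^2\big)\re\xi_n ,$$
and the bracket is positive because $|\im\xi_n|<1$. Therefore $\re q$ has the sign of $\re\xi$. Also $q(i\theta)\neq0$ for $0<|\theta|<2\pi$, so $\mu'\ne0$ for $v\neq0$.

On the circle $v=re^{i\vartheta}$ we have $\partial_\vartheta\arg\mu=\re q$. Thus $\arg\mu$ has exactly two critical points there, namely $\xi=\pm i\pi$. For $\xi=i\theta$, $0<\theta\le\pi$, we have $\arg w=(\pi+\theta)/2$, while $v^2=\theta-\sin\theta-i(1-\cos\theta)$ stays in the open fourth quadrant and $\arg v\to3\pi/4$ as $\theta\to0$. It follows that $\arg\mu(v_*)=\theta_*$. Since $i\mu^2=w^2/p$ is positive for real $\xi$, reflection gives the value $-\frac\pi2-\theta_*$ at $\xi=-i\pi$. The maximum principle now yields the bounds in (i). The level set $\Lambda$ is smooth, has no closed component, and meets $\partial D$ transversally at just two points. Hence it is a single arc, and the rest of (i) follows from the maximum principle.

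If $w\neq0$ is real, then $\im\xi\in\{0,\pm\pi\}$ and
\begin{equation}\label{realw}
\mu^{-2}=ip/w^2=(\im\xi+i\re p)/w^2 .
\end{equation}
So $0\le\arg\mu\le\theta_*$ forces $\im\xi=\pi$ and $-2\le\re p\le0$. As $\re p=z-1-\ln|z|$ is increasing for $z<0$, this means that $-1\le z\le z^\circ$. Conversely, this segment starts at $v_*$ and lies in $D$, and on it $\arg\mu=\frac12\arctan(|\re p|/\pi)$. At $v_*$ we have $\partial_\vartheta\xi=2ip/w=-\pi+2i$, whence $\partial_\vartheta w=\pi-2i$. This proves (ii).

Since $q'(i\pi)=1$, we have $\partial_\vartheta^2\arg\mu=-\pi$ at $v_*$. This gives the first statement of (iii). By \eqref{realw}, $F=\pi$ on the line $\im\xi=\pi$, which is transversal to $\gamma$. Hence $v_*$ is a critical point of $F$, which gives the second.

Finally, let $v\neq0$ be real and $\theta=\im\xi$. Then $\re p=0$ and $\theta-|z|\sin\theta=v^2$. Thus $\theta$ never equals $0$ or $-\pi$, and it has the sign of $-v$. For $v<0$, the numbers $\theta-\pi$ and $v^2-\pi$ have the same sign. This proves (iv).
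\end{proof}

For $U\in\R$ and $N\ge1$, define
\begin{equation}\label{K}
K(U)=\frac1{2\pi i}\int_\gamma\frac{Q\,dw}{w-hU},\qquad Q=z^{\sigma-1}e^{-U^2/\mu^2}\Big(\frac{hU}w\Big)^N .
\end{equation}
If $hU=-2$, we take the limit from the right. We will use the notation
$$\omega=\sqrt{\frac N{2\pi t}},\quad M=\Big(\frac N{2\pi et}\Big)^{N/2},\quad U_*=\sqrt{\frac{2N}\pi},\quad d=|U|-U_*,\quad\lambda=1+\frac{2i}\pi .$$
Thus $hU_*=2\omega$ and $B\asymp M/(1+\sqrt N|1-\omega|)$. We also put
$$\Xi=e^{i\pi\sigma}M\exp\Big(\frac{iU^2}2-\frac{id^2}\lambda\Big),\qquad W(S)=e^{-S^2}\erfc(-iS),$$
and note that $\re(i/\lambda)>0$.

\begin{lemma}[The contribution of one pole]\label{Klemma}
If $|\sigma|\le A\sqrt N$, then
\begin{equation}\label{Kbound}
K(U)=O\Big(\frac{Me^{-cd^2}}{1+\sqrt N|2+hU|}\Big)=O\big(Be^{-cd^2}\big).
\end{equation}
If $\sigma$ is bounded, then
\begin{align}\label{Ka}
K(U)&=\frac{(-\sgn U)^N\,\Xi}{i\sqrt{\pi\lambda N}\,(2+hU)}+O\Big(\frac{Me^{-cd^2}}{N(2+hU)}\Big),&&hU\ge-1,\\ \label{Kb}
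K(U)&=\frac\varepsilon2\,\Xi\,W(\varepsilon S)+O\Big(\frac{Me^{-cd^2}}{\sqrt N}\Big),&&U<0,
\end{align}
where $\ell=\ln(-hU/2)$, $S=\sqrt{\lambda N}\,\ell-d\sqrt{\pi/(2\lambda)}$, and $\varepsilon=1$ if $\ell>0$, $\varepsilon=-1$ if $\ell\le0$.
\end{lemma}

\begin{proof}
Let $v$ lie on $\gamma$ or in the disk $|v-v_*|\le c_1N^{-1/2}$, where $c_1$ is a small absolute constant. Put $Y=|U/w|\sqrt{2F/N}$. Then
$$|Q|=|z|^{\sigma-1}M\Big(\frac\pi F\Big)^{N/2}\big(Ye^{(1-Y^2)/2}\big)^N\le|z|^{\sigma-1}M\Big(\frac\pi F\Big)^{N/2}e^{-N(Y-1)^2/2}.$$
Since $|U|/U_*=Y\cdot\frac12|w|\sqrt{\pi/F}$, we have $|d|\le C\sqrt N(|Y-1|+|v-v_*|)$. Since $|z(v_*)|=1$, we have $|z|^{\sigma-1}\le\exp(C\sqrt N|v-v_*|)$. Lemma \ref{geom}(iii) therefore gives
\begin{equation}\label{Qbound}
|Q|\le CM\exp\big(-cN|v-v_*|^2-cd^2\big).
\end{equation}
By lemma \ref{geom}(ii), $|w-hU|\ge c(|v-v_*|+|2+hU|)$ on $\gamma$. If $|2+hU|$ is less than a small multiple of $N^{-1/2}$, we indent $\gamma$ along the boundary of the above disk, on the side away from the pole. In either case $|w-hU|\ge c(N^{-1/2}+|2+hU|)$ on the path, and the first estimate in \eqref{Kbound} follows.

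For the second, it is enough to show that
$$\sqrt N|1-\omega|\le C(1+d^2)\big(1+\sqrt N|2+hU|\big).$$
If $|d|\ge U_*/4$, this holds because $\omega\le\sqrt N$. Otherwise we use $|2+hU|\ge2|\omega-1|-2\omega|d|/U_*$. The right-hand side is at least $\omega-1$ if $\omega\ge2$, and at least $2|\omega-1|-C|d|/\sqrt N$ if $\omega<2$.

\step{Proof of \eqref{Ka} and \eqref{Kb}}
We may assume that $U\ne0$. Put $w=-2e^\phi$, $|U|=U_*e^\psi$, $X=\sqrt N\phi$ and $\delta=d\sqrt{\pi/2}$. Expanding $\mu^{-2}=ip/w^2$ at $\xi=i\pi$, we find
$$\mu^{-2}=-\frac i2+\frac\pi4e^{-2\phi}+i\phi^2+O(\phi^3).$$
Moreover, $\pi U^2/4=Ne^{2\psi}/2$ and $(hU/w)^N=(-\sgn U)^N\omega^Ne^{N(\psi-\phi)}$. Hence, for $|X|,|d|\le N^{1/8}$ and large $N$,
\begin{equation}\label{model}
Q=-(-\sgn U)^N\,\Xi\,e^{-\lambda(X-\delta/\lambda)^2}\Big(1+O\Big(\frac{1+|X|^3+|d|^3}{\sqrt N}\Big)\Big).
\end{equation}
Here we have used the identity
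$$-(X-\delta)^2-\frac{2i}\pi X^2=-\lambda\Big(X-\frac\delta\lambda\Big)^2-\frac{id^2}\lambda .$$
On the line $X=(\pi-2i)\theta$, $\theta\in\R$, the real part of this expression equals $-4\theta^2-(\pi\theta-\delta)^2$. Thus the leading term of \eqref{model} is $O(Me^{-c|X|^2-cd^2})$ within a bounded distance of the line. The image of $\gamma$ is tangent to the line at $X=0$ and runs from right to left. For $|X|\le N^{1/8}$ it lies within $O(N^{-1/4})$ of the line, apart from the indentation, which has bounded size. Next,
$$\frac{dw}{w-hU}=\begin{cases}\dfrac{2\,dX}{\sqrt N(2+hU)}\big(1+O(|X|N^{-1/2})\big),&hU\ge-1,\\[2mm]
\Big(\dfrac1{X-\sqrt N\ell}+O(N^{-1/2})\Big)dX,&U<0 .\end{cases}$$
We may therefore replace the integrand by its leading term, and the path by the whole line, with the errors stated in \eqref{Ka} and \eqref{Kb}. The real pole $X=\sqrt N\ell$ is not crossed in doing so. The ranges $|X|>N^{1/8}$ and $|d|>N^{1/8}$, and bounded $N$, contribute only to these errors, by \eqref{Qbound} and the above bound for the leading term.

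The Gaussian integral now gives \eqref{Ka}. For \eqref{Kb}, note that the line passes below the pole if $\varepsilon=1$ and above it if $\varepsilon=-1$. For such a path, oriented from left to right,
$$\frac1{2\pi i}\int\frac{e^{-Z^2}\,dZ}{Z-S}=\frac\varepsilon2W(\varepsilon S),$$
and it remains to put $Z=\sqrt\lambda(X-\delta/\lambda)$.
\end{proof}

\begin{theorem}[The remainder as a sum over the poles]\label{rep}
For $\kappa>0$, $0\le a\le1$, $0\le b<1$, $N\ge1$ and $|\sigma|\le A\sqrt N$,
\begin{equation}\label{repr}
\rho_N=\sum_{j\in\Z}\sgn(u_j)\,e(au_j)K(U_j)+O\Big(\Big(1+\frac1\kappa\Big)\Gamma\Big(\frac N2\Big)\Big(\frac{7t}2\Big)^{-N/2}\Big).
\end{equation}
The error term is $O((1+\kappa^{-1})e^{-cN}B)$, and
\begin{equation}\label{rhobound}
\rho_N=O\big((1+\kappa^{-1})B\big).
\end{equation}
\end{theorem}

\begin{proof}
The statement about the error term holds because $7/2>\pi$ and $\sqrt N|1-\omega|\le CN$. The points $U_j$ have spacing $\kappa$, so \eqref{Kbound} and \eqref{repr} imply \eqref{rhobound}. In proving \eqref{repr}, we first assume that $b\ne0$ and that no $z_j$ equals $-1$ or $z^\circ$.

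\step{The path of steepest descent}
Deform $\mathcal C$ into the image of $-r\le v\le r$, together with the two rays $z=l\,z(\pm r)$, $l\ge1$. By lemma \ref{geom}(iv), these rays lie in the lower half-plane, and the poles which are crossed are those in $(-1,z^\circ)$. Putting $v=hV$, we obtain
\begin{equation}\label{sd}
J=\frac1\kappa\int_{-r/h}^{r/h}e^{-V^2}G(V,hV)\,dV-\sum_{-1<z_j<z^\circ}e(au_j)f(z_j)+T,
\end{equation}
where $T$ is the integral over the rays and
$$G(V,v)=w'(v)\,z(v)^{\sigma-1}g\big(V\mu(v)/\kappa\big).$$
On the rays, $|g(yw)|\le C(1+1/y)$ and $|z|^{\sigma-1}\le Ce^{C|\sigma|}l^{|\sigma|}$. Also, with $l'=1+c(l-1)$,
$$|e^{-itp}|\le e^{-ct(l-1)}e^{-tr^2l'}\le e^{-ct(l-1)}\,\Gamma\big(\tfrac N2+1\big)(tr^2l')^{-N/2}.$$
Since $|\sigma|\le(N+A^2)/2$, we have $l^{|\sigma|}l'^{-N/2}\le e^{C|\sigma|}l^{A^2/2}$. Hence
$$|T|\le C\,\frac{1+y}t\,e^{C|\sigma|}\,\Gamma\big(\tfrac N2+1\big)(tr^2)^{-N/2}.$$
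This is within the error term of \eqref{repr}, because $y=\sqrt t/\kappa$, $r^2>7/2$ and $|\sigma|\le A\sqrt N$.

\step{The coefficients}
Write $G(V,v)=\sum_kG_k(V)v^k$. We claim that
\begin{equation}\label{coef}
\frac1\kappa\int_\R e^{-V^2}V^kG_k(V)\,dV=C_k .
\end{equation}
Express $G_k$ as a Cauchy integral over a small circle, on which $G$ is bounded uniformly in $V$. Interchange the integrations, put $u=V\mu/\kappa$, and rotate the line $\mu\R$ to $L=e^{-i\pi/4}\R$. The left-hand side of \eqref{coef} becomes
$$\int_Lg(u)(\kappa u)^k\,\frac1{2\pi i}\oint z^{\sigma-1}e^{-i\kappa^2u^2p/w^2}\frac{dw}{w^{k+1}}\,du .$$
By \eqref{Pk}, with $U=\kappa u$ and $w=hU$, this equals $C_k$.

\step{The contribution of the poles}
For fixed real $V$, consider
$$H(V,v)=G(V,v)\frac{(hV/v)^N}{v-hV},\qquad v\in D .$$
Its residue at $v=0$ is $-\sum_{k<N}G_k(V)(hV)^k$. If $|hV|<r$, it has the residue $G(V,hV)$ at $v=hV$. Its other poles are the solutions of $V\mu(v)=U_j$. By lemma \ref{geom}(i), they are simple and lie on $\Lambda$. None of them equals $hV$, since this would give $z_j=z^\circ$ by lemma \ref{geom}(ii). Denote the corresponding residue by
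$$H_j(V)=\frac{\kappa\,e(au_j)}{2\pi iV\mu'}\,w'z^{\sigma-1}\frac{(hV/v)^N}{v-hV},$$
and put $H_j(V)=0$ if there is no such solution. For all but countably many $V$, no pole lies on $\partial D$. We apply the residue theorem, multiply by $e^{-V^2}/\kappa$, integrate over $\R$, and use \eqref{coef}. This yields
\begin{equation}\label{cauchy}
\frac1\kappa\int_{-r/h}^{r/h}e^{-V^2}G(V,hV)\,dV-\sum_{k<N}C_kh^k=I-\sum_j\frac1\kappa\int_\R e^{-V^2}H_j(V)\,dV,
\end{equation}
where
$$I=\frac1{2\pi i\kappa}\int_\R\int_{\partial D}e^{-V^2}H(V,v)\,dv\,dV .$$
The absolute convergence of both terms on the right of \eqref{cauchy} is verified below.

In the $j$th integral substitute $V=U_j/\mu(v)$, $v\in\Lambda$. Then $dV=-V\mu'\,dv/\mu$ and $hV/v=hU_j/w$, so that
$$-\frac1\kappa\int_\R e^{-V^2}H_j(V)\,dV=\frac{e(au_j)}{2\pi i}\int_\Lambda\frac{Q\,dw}{w-hU_j},$$
where $Q$ is evaluated at $U=U_j$ and $\Lambda$ is oriented by increasing $V$. Since $\mu^{-2}\ge c$ on $\Lambda$, the sum over $j$ converges absolutely.

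The arc $\Lambda$ oriented by increasing $\mu$, followed by $\gamma$, is the positively oriented boundary of $\Omega$. As $V$ increases, $\mu$ decreases if $u_j>0$ and increases if $u_j<0$. By lemma \ref{geom}(ii), the last integrand has a pole in $\Omega$ exactly when $-1<z_j<z^\circ$, and its residue is then $f(z_j)$. Hence the $j$th term equals $\sgn(u_j)e(au_j)K(U_j)$, plus $e(au_j)f(z_j)$ if $-1<z_j<z^\circ$. These additional terms cancel the sum in \eqref{sd}. Thus \eqref{repr} holds with the error $I+T$.

\step{The estimate of $I$}
We have
$$e^{-\frac{19}{20}V^2}|V|^{N-1}\le C\,\Gamma(N/2)\,(20/19)^{N/2},\qquad \tfrac{19}{20}r^2>\tfrac72,$$
and $|w'z^{\sigma-1}|\le Ce^{C|\sigma|}$ on $\partial D$. It therefore suffices to show that
\begin{equation}\label{dbl}
\int_\R\int_0^{2\pi}e^{-V^2/20}\,\frac{|V|\,|g(V\mu/\kappa)|}{|v-hV|}\,d\vartheta\,dV\le C(1+\kappa),\qquad v=re^{i\vartheta}.
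\end{equation}
The endpoints of $\gamma$ differ from $\pm r$, because $w(\pm r)$ is not real. Fix two small arcs of $\partial D$ around these endpoints.

Outside the two arcs we have $|\im\mu|\ge c$, so $|V||g|\le C(|V|+\kappa)$ by \eqref{gbound}. The integral of $|v-hV|^{-1}$ with respect to $\vartheta$ is $O(1+\ln^+|r-h|V||^{-1})$. Since $h\le1$, the logarithm has a bounded integral against $(1+|V|)e^{-V^2/20}$. This part of \eqref{dbl} is therefore $O(1+\kappa)$.

On each of the two arcs, $|v-hV|\ge c$. By lemma \ref{geom}(i), the map $(V,\vartheta)\mapsto U=V\mu$ is injective for $V\neq0$, with Jacobian of modulus at least $c|V|$. This part is thus bounded by a multiple of the area integral of $e^{-c|U|^2}|g(U/\kappa)|$. By \eqref{gbound}, the integral of $|g(U/\kappa)|$ over any square of side $\kappa$ is $O(\kappa^2)$, and if $\kappa\ge1$ its integral over any unit square is $O(\kappa)$. Hence its integral over a unit square is $O(1+\kappa)$ for all $\kappa$. This proves \eqref{dbl}.

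\step{The remaining values of the parameters}
Keeping $t$ and $a$ fixed, replace $y$ and $b$ by $y+\epsilon$ and $b+\epsilon$, and change $\kappa$ accordingly. The numbers $yz_j$ do not change, so every $z_j\neq0$ moves towards $0$. Our assumptions then hold for all small $\epsilon>0$. As $\epsilon\to0$, the quantities $J$ and $C_k$ converge to their values at $\epsilon=0$. So does the series in \eqref{repr}, by \eqref{Kbound}, the convention for $hU=-2$, and the fact that $K(0)=0$. Since the error term is uniform, the proof is complete.
\end{proof}

\section{The Asymptotics of the Riemann Zeta Function for $0<y<\infty$}

\begin{theorem}[{\bf The asymptotics to all orders for arbitrary lengths}]\label{main}
For every $A>0$ there is a constant $C$ such that the remainder in \eqref{RN} satisfies
\begin{gather}\label{upper}
|R_N|\le C\,|\chi_+(s)|\,y^{\sigma-1}\Big(1+\frac1\kappa\Big)\frac{\Gamma\big(\frac{N+1}2\big)(\pi t)^{-N/2}}{1+\sqrt N\,\big|1-\sqrt{N/(2\pi t)}\big|}=CEB,\\ \nonumber
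x,y>0,\quad2\pi xy=t\ge1,\quad N\ge1,\quad|\sigma|\le A\sqrt N .
\end{gather}
Conversely, for every $\sigma\in\R$ there are $c>0$ and $t_0$ such that
\begin{equation}\label{lower}
\sup_{2\pi xy=t}\frac{|R_N|}E\ge cB,\qquad N\ge1,\quad t\ge t_0 .
\end{equation}
\end{theorem}

\begin{proof}
Equation \eqref{upper} follows from \eqref{Rrho} and \eqref{rhobound}.

For \eqref{lower}, note that in the case of $\zeta(s)$ the poles are given by $hU_j=n/y-1$, $n\in\Z$. All the values of $y$ used below have $\kappa\ge1$, so it is enough to make $|\rho_N|\ge cB$. We choose in turn a small $\epsilon_0$, a large $N_0$, and a large $t_0$.

\step{The case $N\ge N_0$, $|\omega-1|\le\epsilon_0$}
Take $y=1/(2\omega-1)$. The pole with $n=-1$ is $U_j=-U_*$. The other negative $U_j$ have $|d|\ge\kappa\ge c\sqrt t$. By \eqref{Kbound}, these and the positive $U_j$ together contribute $O(MN^{-1/2})$. Thus \eqref{repr} and \eqref{Kb} give
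$$|\rho_N|\ge\tfrac12M\big|W\big(\sqrt{\lambda N}\,|\ln\omega|\big)\big|-CMN^{-1/2}.$$
In the closed upper half-plane $\re W>0$, and $W(S)\sim i/(\sqrt\pi S)$ at infinity. Hence the first term is at least $cM/(1+\sqrt N|1-\omega|)$. This is more than twice the second term if $\epsilon_0$ is small and $N_0$ is large.

\step{The case $N\ge N_0$, $|\omega-1|>\epsilon_0$}
Here $B\asymp MN^{-1/2}/(1+\omega)$, so $|K(U_*)|\ge cB$ by \eqref{Ka}. Consider $y_1=1/(1+2\omega)$ and $y_2=1/(2+2\omega)$. Both have the pole $hU_j=-1$, and $y_1$ also has the pole $U_j=U_*$. In both cases all other poles satisfy $|hU_j|\ge2\omega+1$, that is, $d\ge\sqrt t$. Since $K$ does not depend on $y$, the term $|K(-\sqrt t)|$ can be eliminated by the triangle inequality, and we obtain
$$|\rho_N(y_1)|+|\rho_N(y_2)|\ge|K(U_*)|-CB\big(e^{-ct}+e^{-cN}\big)\ge cB .$$

\step{The case $N<N_0$}
Fix $N$, so that $B\asymp h^N$. The function
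$$\mathcal H(U)=\frac1{2\pi i}\int_{e^{-i\pi/4}\R}\frac{P_N(Z)e^{-iZ^2/2}}{Z-U}\,dZ$$
is analytic on each side of the line, and its jump across the line is not identically zero. Hence $\mathcal H(U)\ne0$ for some real $U\neq0$. Take $y=1/(1+hU)$, so that $U$ is one of the $U_j$. As $t\to\infty$ we have $\kappa\to\infty$, and $\kappa^{-1}g(Z/\kappa)$ tends boundedly on the line to $1/(2\pi i(Z-U))$. Therefore $C_N\to\mathcal H(U)$. By \eqref{rhobound}, $\rho_N=C_Nh^N+O(h^{N+1})$, and \eqref{lower} follows.
\end{proof}

\section{The Late Terms and the Remainder near $N=2\pi t$}

In this section $\sigma$ is bounded. The extremal pairs found above have $y=O(1)$. The next theorem shows that the constant $\pi$ cannot be increased for any value of $x/y$.

\begin{theorem}[{\bf The asymptotics of the coefficients}]\label{late}
Uniformly for $\kappa>0$, $0\le a\le1$, $0\le b<1$ and $k\ge1$,
\begin{equation}\label{lateq}
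C_k=\frac{ie^{i\pi\sigma}}{4\pi\sqrt\lambda}\,\frac{\Gamma(k/2)}{\pi^{k/2}}\Big\{\Theta_k+O\Big(\frac{1+\kappa^{-1}}{\sqrt k}\Big)\Big\},
\end{equation}
where
$$\Theta_k=\sum_{u\in\Z-b}(-\sgn u)^{k+1}e(au)\exp\Big\{\frac{i\kappa^2u^2}2-\frac i\lambda\Big(\kappa|u|-\sqrt{\frac{2k}\pi}\Big)^2\Big\}.$$
For all fixed $\sigma,\kappa,a,b$,
$$0<\limsup_{k\to\infty}\frac{|C_k|\,\pi^{k/2}}{\Gamma(k/2)}<\infty .$$
In particular, the series in \eqref{RN} diverges for every $s$ and every pair $(x,y)$.
\end{theorem}

\begin{proof}
Let $N=k$ and let $t\to\infty$ with $\kappa,a,b$ fixed. By \eqref{rhobound}, $h^{-N}\rho_N\to C_N$. In \eqref{repr}, the poles with $hU_j<-1$ contribute $o(M)$, by \eqref{Kbound}. To the others we apply \eqref{Ka}. Since
$$Mh^{-N}=\Gamma(N/2)\,\pi^{-N/2}\sqrt{N/(4\pi)}\,\big(1+O(N^{-1})\big),$$
we obtain \eqref{lateq}.

The sequence $\Theta_k$ is bounded, so it remains to show that it does not tend to zero. Separating the negative and positive $u$, write
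$$\Theta_k=T_-\big(\sqrt{2k/\pi}\big)+(-1)^{k+1}T_+\big(\sqrt{2k/\pi}\big),$$
where $T_\pm$ have bounded derivatives on $\R$ and
$$T_-(X)=\sum_{n>-b}c_ne^{-\frac i\lambda(\kappa(n+b)-X)^2},\qquad|c_n|=1 .$$
Suppose that $\Theta_k\to0$. Adding consecutive terms, and noting that the gaps between the points $\sqrt{2k/\pi}$ tend to zero, we find that $T_-(X)\to0$ as $X\to+\infty$. Choose integers $n_l\to\infty$ such that $c_{n+n_l}$ tends to a limit $c_n'$ for each $n\in\Z$. Taking the limit of $T_-(X+\kappa n_l)$, we get
$$\sum_{n\in\Z}c_n'e^{-\frac i\lambda(\kappa(n+b)-X)^2}=0$$
for all real $X$, and hence for all complex $X$. Apart from a nonvanishing factor, the left-hand side is a convergent Laurent series in $e^{2i\kappa X/\lambda}$ with nonzero coefficients. This is a contradiction.
\end{proof}

\begin{theorem}[{\bf The leading term of the remainder for $N=2\pi t+O(1)$}]\label{stokes}
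Let $\varepsilon_n=1$ for $n>y$ and $\varepsilon_n=-1$ for $n\le y$. Then
\begin{gather}\label{erf}
R_N=\frac{\chi_-(s)}2\sum_{y/2<n<2y}\varepsilon_n\erfc\Big(\kappa|n-y|\sqrt{\frac2{\pi+2i}}\Big)n^{s-1}+O\Big(\frac{Ee^{-\pi t}}{\sqrt t}\Big),\\ \nonumber
0<y<\infty,\quad|N-2\pi t|\le A,\quad t\to\infty,
\end{gather}
where the error term depends on $A$ but is uniform in $y$.
\end{theorem}

\begin{proof}
We have $M\asymp e^{-\pi t}$ and $U_*=2\kappa y+O(h)$. The poles and the corresponding values of $d$ are
\begin{equation}\label{poles}
\begin{aligned}
U_j&=\kappa(n-y)>0,&d&=\kappa(n-3y)+O(h),\\
U_j&=-\kappa(n+y)<0,&d&=\kappa(n-y)+O(h),
\end{aligned}
\end{equation}
where $n\in\Z$. By \eqref{Kbound}, the positive $U_j$ contribute only to the error in \eqref{erf}. So do the negative $U_j$ with $|d|>\frac12N^{1/8}$, and these include all those with $n\notin(y/2,2y)$. The terms of the sum in \eqref{erf} with $|d|>\frac12N^{1/8}$ are negligible as well, since $|\chi_-/\chi_+|=e^{-\pi t}$ and $\erfc$ has Gaussian decay near the ray of argument $-\theta_*$.

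For the remaining poles we apply \eqref{Kb}. Here $z_j=-n/y$, $\varepsilon=\varepsilon_n$, and $\sqrt N\ell=\delta+O((1+d^2)h)$. Therefore
$$-i\varepsilon S=\kappa|n-y|\sqrt{\frac2{\pi+2i}}+O\big((1+d^2)h\big).$$
At $X=\sqrt N\ell$ we have $w=hU_j$ and $Q=f(z_j)$, so \eqref{model} gives
$$\Xi e^{-S^2}=-f(z_j)\big(1+O((1+|d|^3)h)\big).$$
It follows that
$$K(U_j)=-\frac{\varepsilon_n}2f(z_j)\erfc\Big(\kappa|n-y|\sqrt{\frac2{\pi+2i}}\Big)+O\big(hMe^{-cd^2}\big).$$
Equation \eqref{erf} now follows from \eqref{repr}, \eqref{Rrho} and \eqref{res}.
\end{proof}

Thus, to leading order, the remainder replaces the sharp cutoff in the exponentially small part $\chi_-(s)\sum_{n\le y}n^{s-1}$ of \eqref{RN} by a smooth cutoff of width $1/\kappa$. When $x/y$ is large, this width is less than the spacing of the integers, and the remainder is usually much smaller than its uniform bound.

\begin{corollary}[The case $x\ge y$]\label{three}
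If $x\ge y$ and $N=2\pi t+O(1)$, then
\begin{equation}\label{gain}
R_N=O\Big(Ee^{-\pi t}\Big\{e^{-c\frac xy\|y\|^2}+t^{-\frac12}e^{-c\frac xy\|3y\|^2}+e^{-ct}\Big\}\Big).
\end{equation}
For fixed $y>0$, equation \eqref{tri} holds.
\end{corollary}

\begin{proof}
Insert \eqref{poles} and the first estimate of \eqref{Kbound} into \eqref{repr}. Since $\kappa^2=2\pi x/y\ge2\pi$, we obtain \eqref{gain}. For fixed $y$ we have $x/y\asymp t$, which gives the third case of \eqref{tri}. If $y\in\Z$, the sum in \eqref{erf} is dominated by the term $n=y$, which gives the first case. In the second case there is a pole with $hU_j=2$ and $d=O(h)$. By \eqref{Ka}, its contribution to $\rho_N$ has modulus $\asymp MN^{-1/2}$, while all other terms of \eqref{repr} are exponentially smaller.
\end{proof}

\section{Consequences of the Asymptotic Formulae}\label{cons}

Approximate functional equations for the Lerch function were obtained in \cite{GLS,Mi}, and an expansion to all orders for the Hurwitz function in \cite{FF}. The next theorem provides the Siegel-type formulae anticipated in \cite[remark 3.3]{FL}.

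\begin{theorem}[The Lerch zeta function]
In equation \eqref{lerch}, the integral $J$ can be replaced by $\sum_{k<N}C_kt^{-k/2}$ with a total error $O(EB)$. This holds uniformly for
$$0<\alpha\le1,\quad0\le\beta<1,\quad x,y>0,\quad 2\pi xy=t\ge1,\quad N\ge1,\quad|\sigma|\le A\sqrt N .$$
The coefficients satisfy \eqref{lateq}, and the series diverges for all values of the parameters.
\end{theorem}

\begin{proof}
Equation \eqref{rhobound} and theorem \ref{late} hold for arbitrary $a$ and $b$.
\end{proof}

Finally, we extend \cite[theorem 5.3]{FL} to all intervals.

\begin{theorem}[Sums over arbitrary intervals]
Let $0<x_1<x_2$ and $y_i=t/(2\pi x_i)$. Let $S_i$ denote the third term on the right of \eqref{RN}, and $E_i$ the quantity $E$, for the pair $(x_i,y_i)$. Then, for $N\ge1$, $t\ge1$ and $|\sigma|\le A\sqrt N$,
$$\sum_{x_1<n\le x_2}n^{-s}=\chi(s)\sum_{y_2<n\le y_1}n^{s-1}+S_1-S_2+O\big((E_1+E_2)B\big).$$
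\end{theorem}

\begin{proof}
Take the difference of \eqref{RN} for the two pairs and apply \eqref{upper}.
\end{proof}

\end{document}
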